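\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\F}{\mathbb F}
\newcommand{\N}{\mathrm N}
\newcommand{\C}{\mathcal C}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\disc}{disc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{problem}[theorem]{Open Problem}

\begin{document}
\title{Almost quadratically many semifields of odd order,\\ and a construction in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend K\"olsch's unifying construction of semifields of order $p^{2m}$ in two directions. First, for every odd prime $p$ and $m$ a power of $3$, we construct $N^{2-o(1)}$ pairwise non-isotopic semifields of order $N=p^{2m}$. The previous record in odd characteristic, held by the Taniguchi semifields, was about $N^{2/3}$. The same method disproves K\"olsch's conjecture on admissible mappings. Second, we extend the construction with the trivial admissible mapping from dimension two to every dimension, and embed the resulting semifields in a new family of maximum rank distance codes.
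\end{abstract}

\section{Introduction}
\subsection{Overview}

A finite \emph{semifield} is a finite algebra without zero divisors, not necessarily associative. Semifields coordinatize projective planes, and two of them give the same plane exactly when they are isotopic. Kantor~\cite{Kantor} conjectured that the number of non-isotopic semifields of order $N$ is not bounded by a polynomial in $N$. For even $N$ this follows from the work of Kantor and Williams~\cite{KW}. For odd $N$ much less is known.

K\"olsch~\cite{K} showed that many of the known semifields of order $p^{2m}$ have a common source. Let $L=\F_{p^m}$, and let $\sigma$ be an automorphism of $L$ with fixed field $K$. An additive mapping $a\mapsto T_a$ on $L$ is \emph{admissible} if, for $a\neq0$, the mapping $T_a(\mathbf x)=M_a\mathbf x^\sigma$ is an irreducible semilinear transformation of $L^2$. By \cite[Constructions 3.1 and 3.2]{K}, both
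\begin{align}
\mathbf x\circ\mathbf y&=y_0\mathbf x+\eta T_{y_1}(\mathbf x)+\det(M_{y_1})^{\sigma^{-1}}T_{y_1}^{-1}(\mathbf x),\qquad \N_{L:K}(\eta)\neq1,\label{eq:K1}\\
\mathbf x\circ\mathbf y&=y_0\mathbf x+T_{y_1}(\mathbf x)\label{eq:K2}
\end{align}
then define semifields (the terms involving $T_0$ are read as zero). Three kinds of admissible mappings are given in~\cite{K}, and it is conjectured there that no others lead to new semifields.

The largest family obtained in this way is Taniguchi's. G\"olo\u{g}lu and K\"olsch~\cite{GK} proved that it contains around $p^{m+s}$ isotopy classes, where $s$ is the largest proper divisor of $m$ with $2s\ne m$. This is at most about $N^{2/3}$. The recent paper~\cite{KSZ} records that the best known lower bound for odd order is still sublinear in $N$. Our main result is the following.

\begin{theorem}\label{thm:count}
Let $p$ be an odd prime. Let $m=m_0,m_1,\dots,m_r$, with $r\geq 0$ and $m_r\geq3$, be integers such that $m_i\mid m_{i-1}$ and $m_{i-1}\geq3m_i$ for $1\le i\le r$. Then there are at least
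\[\frac{p^{\,m+6(m_1+\dots+m_r)+1}}{48\cdot 8^r\, m}\]
pairwise non-isotopic semifields of order $N=p^{2m}$ that are two-dimensional over a nucleus. In particular, if $m\ge3$ is a power of $3$, there are at least
\[\frac{N^2}{6\,p^8m^3}.\]
\end{theorem}

The same method shows that the conjecture in~\cite{K} is false.

\begin{theorem}\label{thm:admissible}
Let $p$ be odd and $m=2\cdot3^j$ with $j\geq1$. Then \eqref{eq:K2} yields at least $p^{7m/2-8}/(3m^3)$ pairwise non-isotopic semifields of order $p^{2m}$. The admissible mappings of~\cite{K} yield at most $6m^2p^{3m}$ from \eqref{eq:K1} and \eqref{eq:K2} together.
\end{theorem}

Section~7 of~\cite{K} also asks for similar constructions on $L^d$ with $d>2$, and for maximum rank distance (MRD) codes containing them. For the trivial admissible mapping $T_a=aT$ we give both. For all $d\geq3$, in every characteristic, and for suitable irreducible $T$ on $L^d$, we show that
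\begin{equation}\label{eq:new}
\mathbf x\circ\mathbf y=y_0\mathbf x+\sum_{i=1}^{d-1}\Big(y_iT^i(\mathbf x)+(\eta T^{-1})^i(y_i\mathbf x)\Big)
\end{equation}
is a semifield multiplication. Longer sums of the same shape give MRD codes of every minimum distance (Construction~\ref{con:adjoint}). In an explicit range of parameters, we prove that these codes are inequivalent to the twisted cyclic codes and their relatives (Corollary~\ref{cor:newcodes}).

We do not prove Kantor's conjecture for odd order, which remains open.

The closest earlier work to Theorem~\ref{thm:count} consists of two ways of lifting a semifield that is two-dimensional over a nucleus to a larger one. The first is due to Hiramine, Matsumoto and Oyama~\cite{HMO}; see also~\cite{Johnson,KantorHMO}. The second is due to K\"olsch, Santonastaso and Zhou~\cite{KSZ}, who proposed iterated lifting as an approach to Kantor's conjecture. We recognize both as instances of the standard passage from an orthogonal space to a quotient $H^\perp/H$. The gain comes from a larger supply of subspaces $H$, and from counting spread sets before passing to isotopy classes.

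Our second construction uses reduced norms of skew polynomials, as do Sheekey~\cite{Sheekey} and Micheli and Papikian~\cite{MP}. Self-adjoint polynomials were used by Schmidt~\cite{Schmidt} and by Santonastaso and Zhou~\cite{SZ} to construct codes of Hermitian matrices. There the involution descends to the matrix algebra. Our codes come from the opposite situation, where it does not.

\subsection{Structure of the paper}

Section~\ref{sec:prelim} collects definitions and known facts. The two constructions are in Section~\ref{sec:constructions}. The first needs a subspace that we call a \emph{core}, and Section~\ref{sec:cores} produces many cores. Section~\ref{sec:known} locates earlier constructions among ours. Section~\ref{sec:new} proves Theorems~\ref{thm:count} and~\ref{thm:admissible} and the inequivalence results. We end with open problems.

\section{Preliminaries}\label{sec:prelim}

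We do not require semifields to have an identity, since one can always be obtained by isotopy. The right-multiplications of a semifield on an $\F_p$-space $V$ form a \textbf{spread set}: an additive subgroup $U\leq\End_{\F_p}(V)$ of order $|V|$ whose non-zero elements are invertible. Every spread set arises in this way. Two semifields are \textbf{isotopic} if and only if their spread sets satisfy $U_2=N_1UN_2$ for some $N_1,N_2\in\GL_{\F_p}(V)$. A Knuth orbit has at most six isotopy classes, so our lower bounds hold for Knuth orbits after division by $6$.

An additive subgroup of $M_n(E)$ of order $|E|^{nk}$ whose non-zero elements have rank at least $n-k+1$ is an \textbf{MRD code}. Two codes are \textbf{equivalent} if they are related by a mapping $X\mapsto AX^\rho B$ with $A,B\in\GL(n,E)$ and $\rho\in\Aut(E)$.

\subsection{Notation}
\begin{itemize}
\item $K$ is a finite field of order $q$ and characteristic $p$.
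\item $E$ is an extension of $K$ of degree $d$, and $Q=q^d=|E|$.
\item $L$ is an extension of $K$ of degree $n$, with Galois group $\langle\sigma\rangle$ and norm $\N=\N_{L:K}$.
\item Wherever quadratic forms are used, $p$ is odd. The results on self-adjoint polynomials hold for all $p$.
\end{itemize}

\subsection{Quadratic forms and spread sets of rank two}

A subgroup of a quadratic space is \textbf{anisotropic} if the form vanishes on it only at $0$. We write $\disc$ for the determinant of a Gram matrix. We use the following standard facts about forms over $\F_q$; see~\cite{Taylor}.
\begin{enumerate}
\item[(Q1)] A non-degenerate form in four variables is hyperbolic if and only if its discriminant is a square. It then has $2q^2(q^2-1)^2$ isometries and $q^2(q-1)^2/2$ anisotropic two-dimensional subspaces.
\item[(Q2)] An anisotropic subspace has dimension at most two. An anisotropic binary form has $2(q^2-1)$ similarities.
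\item[(Q3)] If $H$ is a totally singular subspace of a hyperbolic space, then $H^\perp/H$ is hyperbolic.
\end{enumerate}

The determinant is a hyperbolic form on $M_2(E)$, and the spread sets contained in $M_2(E)$ are its anisotropic subgroups of order $Q^2$. We therefore also use the term \emph{spread set} for an anisotropic subgroup of order $Q^2$ in any four-dimensional hyperbolic $E$-space. Such a spread set is \textbf{line-free} if it contains no non-zero $E$-subspace. The following lemma is well known.

\begin{lemma}\label{lem:isotopy}
Let $E=\F_{p^m}$ and let $U\subset M_2(E)$ be a line-free spread set. Its semifield is two-dimensional over a nucleus. Every spread set in $M_2(E)$ isotopic to $U$ has the form $AU^\rho B$, and there are at most $mQ^7$ of these.
\end{lemma}
\begin{proof}
Fix $0\neq X_0\in U$. The set $UX_0^{-1}$ acts irreducibly on the $\F_p$-space $E^2$. Its centralizer $Z$, which is a nucleus of the semifield, is therefore a field containing $E$. If $Z\neq E$, then $E^2$ is one-dimensional over $Z$, so $UX_0^{-1}=Z$ and $U$ is an $E$-subspace. Hence $Z=E$.

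If $N_1UN_2\subset M_2(E)$, then $E$ centralizes $N_1UX_0^{-1}N_1^{-1}$. So $N_1$ normalizes $E$ and is semilinear. Since $N_1X_0N_2$ is linear, $N_2$ is semilinear for the inverse automorphism. Finally, the number of mappings $X\mapsto AX^\rho B$ is $m|\GL(2,E)|^2/(Q-1)\leq mQ^7$.
\end{proof}

\subsection{Irreducible semilinear transformations}

An invertible $\sigma$-semilinear mapping $T$ of $L^d$ is \textbf{irreducible} if it has no proper non-zero invariant $L$-subspace. We need the following facts from~\cite{LS,Sheekey}. For irreducible $T$, the linear mapping $\zeta=T^n$ has an irreducible characteristic polynomial in $K[X]$. Thus $K[\zeta]$ is a field of order $q^d$, which we identify with $E$. Every monic irreducible polynomial of degree $d$ other than $X$ occurs. The space $L^d$ has dimension $n$ over $E$, and both $L$ and $T$ act $E$-linearly.

\section{Two general constructions}\label{sec:constructions}

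\subsection{Lifting through a core}

\begin{definition}
Let $d\geq2$. A \textbf{$K$-core} is an anisotropic $K$-subspace $H\subset M_2(E)$ of dimension $2d-2$ such that $\ell\circ\det$ vanishes on $H$ for some non-zero $K$-linear mapping $\ell\colon E\to K$.
\end{definition}

The mapping $\ell$ is unique up to a scalar. Otherwise $\det=0$ would amount to $d-2$ quadratic equations on $H$, and these have a non-zero solution by the Chevalley--Warning theorem.

The form $\ell\circ\det$ is non-degenerate on the $4d$-dimensional $K$-space $M_2(E)$. It is hyperbolic, since it vanishes on the matrices with zero second row. We write $H^\perp$ for the orthogonal space of $H$ with respect to this form. By (Q3), $H^\perp/H$ is a four-dimensional hyperbolic $K$-space, and so it is isometric to $M_2(K)$.

\begin{construction}\label{con:lift}
Let $H$ be a $K$-core and let $U'$ be a spread set in $H^\perp/H$. Then the preimage $U$ of $U'$ in $H^\perp$ is a spread set in $M_2(E)$, which we call a \textbf{lift} of $U'$. Moreover:
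\begin{enumerate}
\item[(a)] If $d\geq3$ or $U'$ is line-free, then $U$ is line-free.
\item[(b)] If $U'$ is line-free, then $H$ is the largest $K$-subspace contained in $U$.
\end{enumerate}
\end{construction}
\begin{proof}
The group $U$ has order $q^{2d-2}q^2=Q^2$. Let $X\in U$ with $\det X=0$. Then $\ell(\det X)=0$, so the image of $X$ in $U'$ is zero. Thus $X\in H$, and hence $X=0$.

For (a), suppose that $EX\subseteq U$ with $X\neq0$. The form $\lambda\mapsto\ell(\lambda^2\det X)$ on $E$ is non-degenerate, while $EX\cap H$ is orthogonal to $EX$. So $EX\cap H=0$, and $U'$ contains a $K$-subspace of dimension $d$. This forces $d=2$ and shows that $U'$ is not line-free.

For (b), any $K$-subspace of $U$ maps to a $K$-subspace of $U'$, which must be zero.
\end{proof}

\subsection{Self-adjoint polynomials}

Let $R=L[t,t^{-1};\sigma]$ be the ring of skew Laurent polynomials, with $ta=a^\sigma t$. The \emph{degree} of a non-zero element is its largest exponent. Its \emph{width} is the difference between its largest and smallest exponents.

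Fix $\eta\in L^*$ and put $c=\N(\eta)$. The rules $a^*=a$ for $a\in L$ and $t^*=\eta t^{-1}$ define an anti-automorphism of $R$ with $f^{**}=f$ and $(t^n)^*=ct^{-n}$. The additive group
\[\mathcal S_e=\Big\{y_0+\sum_{i=1}^{e}\big(y_it^i+(t^*)^iy_i\big)\colon y_0,\dots,y_e\in L\Big\}\]
has order $|L|^{e+1}$, and its elements satisfy $f^*=f$.

Let $\pi_z$ be the $n$-dimensional representation of $R$ in which $a\in L$ acts as $\diag(a,a^\sigma,\dots,a^{\sigma^{n-1}})$, and $t$ acts as the matrix with entries $1$ on the superdiagonal and $z$ in the lower left corner. The reduced norm of $f$ is $\Delta_f(z)=\det\pi_z(f)$. We recall its basic properties with a short proof.

\begin{lemma}\label{lem:norm}
Let $0\neq f\in R$, let $T$ be irreducible on $L^d$, and let $\zeta=T^n$.
\begin{enumerate}
\item[(a)] We have $\Delta_f\in K[z,z^{-1}]$ and $\Delta_{f^*}(z)=\Delta_f(c/z)$.
\item[(b)] If $yt^i$ is the highest (lowest) term of $f$, then $\pm\N(y)z^i$ is the highest (lowest) term of $\Delta_f$.
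\item[(c)] We have $\det_Ef(T)=\Delta_f(\zeta)$, and $\Delta_f$ vanishes at $\zeta$ to order at least $\dim_E\ker f(T)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider any $n$-dimensional representation of the $K$-algebra $R$, over a field containing $L$, in which $t^n$ acts as a scalar $z$. The space is the sum of the $n$ eigenspaces of $L$, and $t$ permutes these cyclically. So each is a line, and the representation is isomorphic to $\pi_z$.

For (a), apply this observation to the image of $\pi_z$ under $\sigma$, and to $f\mapsto\pi_z(f^*)^\top$. For (b), apply it to $a\mapsto\pi_1(a)$, $t\mapsto s\pi_1(t)$. For $f=\sum y_it^i$ this gives $\Delta_f(s^n)=\det\sum_i\pi_1(y_it^i)s^i$, and $\det\pi_1(yt^i)=\pm\N(y)$. For (c), apply it to $L^d\otimes_E\overline K$. The determinant of a matrix of Laurent polynomials vanishes at $\zeta$ to order at least the corank of the matrix at $\zeta$.
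\end{proof}

\begin{construction}\label{con:adjoint}
Let $T$ be irreducible on $L^d$ and let $\zeta=T^n$. If $d$ is even, assume that $\zeta^{q^{d/2}+1}\neq c$. Put $\C_k=\{f(T)\colon f\in\mathcal S_{kd-1}\}\subseteq M_n(E)$.
\begin{enumerate}
\item[(a)] The set $\C_1$ is a spread set. That is, \eqref{eq:new} defines a semifield of order $|L|^d$.
\item[(b)] If also $\zeta^2\neq c$, then for $1\leq k\leq n$ the set $\C_k$ is an MRD code with minimum distance $n-k+1$.
\end{enumerate}
\end{construction}
\begin{proof}
Put $\theta=\zeta+c/\zeta$. Since $\zeta$ is a root of $X^2-\theta X+c$, either $K(\theta)=E$, or $d$ is even and $\zeta^{q^{d/2}}=c/\zeta$. The second case is excluded, so $\theta$ has degree $d$ over $K$.

Let $0\neq f\in\mathcal S_{kd-1}$. By Lemma~\ref{lem:norm}, $\Delta_f$ is invariant under $z\mapsto c/z$. Hence
\begin{equation}\label{eq:G}
\Delta_f(z)=G_f(z+c/z),\qquad 0\neq G_f\in K[w],\quad\deg G_f=\deg f<kd.
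\end{equation}
For $k=1$ this gives $\det_Ef(T)=G_f(\theta)\neq0$, which proves (a).

If $\zeta^2\neq c$, then $z+c/z-\theta$ has a simple zero at $\zeta$. So $\theta$ is a root of $G_f$ of multiplicity at least $\kappa=\dim_E\ker f(T)$. Thus $\kappa d<kd$, and $f(T)$ has rank at least $n-k+1$. In particular $f(T)\ne0$, so $|\C_k|=|L|^{kd}=|E|^{nk}$.
\end{proof}

For $d\geq3$, both conditions hold for every $q$ and every $\eta$ when $\zeta$ is a primitive element of $E$. For $d\leq2$ they can be met whenever $q\geq3$.

\section{Finding cores}\label{sec:cores}

\subsection{Cores of degree two}

\begin{proposition}\label{prop:two}
Let $d=2$ and write $\bar y=y^q$. Then $D=\{\diag(y,\bar y)\colon y\in E\}$ is a $K$-core. There are at least $Q^5/2$ distinct cores of the form $ADB$ with $A,B\in\GL(2,E)$.
\end{proposition}
\begin{proof}
The determinant on $D$ is the norm from $E$ to $K$, so $D$ and all $ADB$ are cores. If $ADB=D$, then $X\mapsto AXB$ preserves the space of diagonal matrices. So $A$ and $B$ are both diagonal or both antidiagonal. In each case $(Q-1)^3$ pairs preserve $D$. The orbit of $D$ therefore has size
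\[\frac{|\GL(2,E)|^2}{2(Q-1)^3}=\frac{Q^2(Q+1)(Q^2-1)}2\geq \frac{Q^5}2.\qedhere\]
\end{proof}

\subsection{Cores from polynomials}

Now let $d\geq3$. Fix an anisotropic binary quadratic form $\nu$ over $K$. Let $\alpha$ be a binary quadratic form over $K$ that is not a scalar multiple of $\nu$. For $u,v\in K[z]^2$ put
\[P(u,v)=\nu(u)+\alpha(v)+z\,\nu(v)\in K[z].\]
Comparing leading terms, as in the classical argument for forms over $K(z)$, gives
\[\deg P(u,v)=\max(2\deg u,\;2\deg v+1).\]
So, for $e\geq0$, the pairs with $\deg P(u,v)\leq e$ form the $K$-space
\[\mathcal H_e=\{(u,v)\colon\deg u\leq e/2,\ \deg v\leq(e-1)/2\}.\]
It has dimension $2e+2$, and $P$ vanishes on it only at $0$.

A \textbf{datum} is a tuple $(\alpha,\theta,\gamma,\iota)$, where $\alpha$ is as above, $E=K(\theta)$, $\gamma\in E^*$, and $\iota\colon E^2\times E^2\to M_2(E)$ is an $E$-linear bijection with
\begin{equation}\label{eq:datum}
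\det\iota(u,v)=\gamma\big(\nu(u)+\alpha(v)+\theta\,\nu(v)\big).
\end{equation}
For $0\le e\leq d-2$ put
\[H_e=\{\iota(u(\theta),v(\theta))\colon(u,v)\in\mathcal H_e\}.\]
The matrix belonging to $(u,v)\neq0$ has determinant $\gamma P(u,v)(\theta)\neq0$. So $H_e$ is anisotropic of dimension $2e+2$, and its determinants lie in $\gamma\langle1,\theta,\dots,\theta^e\rangle_K$. In particular, $H_{d-2}$ is a $K$-core. We call these cores \textbf{standard}.

The next lemma allows us to recover most of the datum from the core.

\begin{lemma}\label{lem:rank}
Let $e\geq1$ and let $\ell$ be a linear functional on the polynomials of degree at most $e$. If the quadratic form $\ell\circ P$ on $\mathcal H_e$ has rank at most $2$, then $\ell$ is a multiple of the coefficient of $z^e$. If this multiple is non-zero, the form has rank $2$ and radical $\mathcal H_{e-1}$.
\end{lemma}
\begin{proof}
The form $\ell\circ P$ is the orthogonal sum of $\ell(\nu(u))$ and $\ell(\alpha(v)+z\nu(v))$. The first summand is the tensor product of $\nu$ with the form $(f,g)\mapsto\ell(fg)$ on polynomials of degree at most $\lfloor e/2\rfloor$. It has even rank, so one of the two summands is zero.

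If the first is zero, then $\ell(z^i)=0$ for all $i\leq2\lfloor e/2\rfloor$.

If the second is zero, evaluate its bilinear form at $z^av_0$ and $z^bv_0$ with $v_0\in K^2$. This shows that $\ell(z^i)\alpha+\ell(z^{i+1})\nu=0$ for all $i\leq2\lfloor(e-1)/2\rfloor$. Since $\alpha$ and $\nu$ are linearly independent, $\ell(z^i)=0$ for all $i\leq2\lfloor(e-1)/2\rfloor+1$.

In both cases $\ell(z^i)=0$ for $i<e$. Finally, the coefficient of $z^e$ in $P(u,v)$ is $\nu$ applied to the highest permitted coefficient of $u$ (for even $e$) or of $v$ (for odd $e$). This gives the last assertion.
\end{proof}

\begin{proposition}\label{prop:many}
For $d\geq3$ there are at least $Q^8/(8q^2)$ standard $K$-cores.
\end{proposition}
\begin{proof}
We first count data. There are $q^3-q$ choices for $\alpha$. Fix one, and consider the monic quadratic polynomial $g(z)=\disc(\alpha+z\nu)/\disc(\nu)$.

This polynomial is separable. Indeed, a double root $z_0$ would lie in $K$. In suitable coordinates we would then have $\alpha+z_0\nu=bx_1^2$ with $b\neq0$. But $\disc(bx_1^2+w\nu)=b\,\nu(0,1)w+\disc(\nu)w^2$ has a simple zero at $w=0$.

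By (Q1), the form in \eqref{eq:datum} is hyperbolic exactly when $g(\theta)$ is a non-zero square in $E$. For the quadratic character $\chi$ of $E$ we have $\sum_{\theta\in E}\chi(g(\theta))=-1$, by \cite[Theorem~5.48]{LN}. So at least $(Q-3)/2$ elements $\theta$ have this property. The number of elements in proper subfields containing $K$ is at most $\frac32q^{\lfloor d/2\rfloor}\leq\frac32q^{d-2}\leq Q/6$. Since $Q\geq27$, at least $Q/4$ generators $\theta$ remain. Choosing $\gamma$ and then $\iota$, we obtain at least
\begin{equation}\label{eq:data}
(q^3-q)\cdot\frac Q4\cdot(Q-1)\cdot2Q^2(Q^2-1)^2
\end{equation}
data.

Now suppose that $(\alpha,\theta,\gamma,\iota)$ and $(\alpha',\theta',\gamma',\iota')$ give the same core. By Lemma~\ref{lem:rank}, for $1\le e\le d-2$ the space $H_{e-1}$ is the radical of every form of rank $2$ among the forms $\ell\circ\det$ on $H_e$, where $\ell\colon E\to K$ is $K$-linear. So the core determines $H_1=\iota(K^2\times K^2)$ and $H_0=\iota(K^2\times0)$. It also determines $\iota(0\times K^2)$, which is the set of elements of $H_1$ orthogonal to $H_0$ with respect to $\det$. Therefore
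\[\iota'(u,v)=\iota(g_1u,g_2v)\qquad\text{for some }g_1,g_2\in\GL(2,K).\]

Setting $v=0$ in \eqref{eq:datum} shows that $g_1$ is a similarity of $\nu$, and that $\gamma'=\kappa\gamma$, where $\kappa\in K^*$ is its multiplier. Setting $u=0$ gives
\[\kappa\big(\alpha'(v)+\theta'\nu(v)\big)=\alpha(g_2v)+\theta\,\nu(g_2v)\qquad(v\in K^2).\]
Reduce this modulo the additive subgroup $K$ of $E$. Since $\theta\notin K$, it follows that $g_2$ is a similarity of $\nu$, and that $g_1,g_2$ determine $\theta'$ modulo $K$. Once $\theta'$ is chosen, $\alpha'$ is determined. By (Q2), at most $4q(q^2-1)^2$ data give the same core.

Dividing \eqref{eq:data} by this number, and using $Q\geq q^3$, we find at least
\[\frac{Q^8}{8q^2}\cdot\frac{(1-Q^{-1})(1-Q^{-2})^2}{1-q^{-2}}\geq\frac{Q^8}{8q^2}\]
standard cores.
\end{proof}

\section{Recognizing known constructions}\label{sec:known}

Table~\ref{tab} summarizes this section.

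\begin{table}[ht]
\centering\small
\begin{tabular}{|l|l|l|}
\hline
\textbf{Family}&\textbf{Construction}&\textbf{Parameters}\\ \hline
Hiramine--Matsumoto--Oyama lifts \cite{HMO}&\ref{con:lift}&$d=2$\\ \hline
K\"olsch--Santonastaso--Zhou lifts \cite{KSZ}&\ref{con:lift}&the excluded case $\alpha=0$\\ \hline
\eqref{eq:K1} with $T_a=aT$ and $\eta\neq0$ \cite{K}&\ref{con:adjoint}&$d=2$\\ \hline
\end{tabular}
\caption{Earlier constructions as special cases.}\label{tab}
\end{table}

\subsection{Lifts of degree two and admissible mappings}\label{sec:hmo}

Let $d=2$. For the core $D$ of Proposition~\ref{prop:two}, the space $D^\perp$ is the sum of $D$ and the antidiagonal matrices. The lifts through $D$ are therefore the sets
\begin{equation}\label{eq:hmo}
\left\{\begin{pmatrix}y&u\\ \bar v&\bar y\end{pmatrix}\colon y\in E,\ (u,v)\in\Lambda\right\},
\end{equation}
where $\Lambda\leq E^2$ has order $Q$ and $u\bar v\notin K$ for all non-zero $(u,v)\in\Lambda$. This is the lifting of~\cite{HMO}.

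These semifields also arise from \eqref{eq:K2} with $L=E$ and $x^\sigma=\bar x$. Choose an additive bijection $a\mapsto(u,v)$ from $E$ onto $\Lambda$, and put $T_a(x_0,x_1)=(u\bar x_1,v\bar x_0)$. Then $T_a^2=\diag(u\bar v,\bar uv)$. An invariant line of $T_a$ would give $T_a^2$ an eigenvalue $\lambda\bar\lambda\in K$, which is impossible for $a\neq0$. So $a\mapsto T_a$ is admissible. Conjugating the second coordinate of both the argument and the value turns $y+T_a$ into the matrix in \eqref{eq:hmo}. Hence the two semifields are isotopic.

\subsection{The lifts of K\"olsch, Santonastaso and Zhou}\label{sec:ksz}

In~\cite{KSZ}, the algebra $M_2(E)$ is presented as a quotient of $\F_{q^2}[X;\sigma]$, in which $X^2$ becomes a generator $\theta$ of $E$ over $K$. The lifted spread sets consist of polynomials $u_0+\dots+u_dX^d$ in which $u_1,\dots,u_{d-1}$ are unrestricted.

We have $\det(uX^i)=(-\theta)^iu^{q+1}$. The associated bilinear form vanishes on $(uX^i,vX^j)$ if $i+j$ is odd, and otherwise takes a value in $K\theta^{(i+j)/2}$. Put
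\[J_i=\{u_1X+\dots+u_iX^i\}\qquad(0\leq i\leq d-1).\]
On $J_i$ with $i\ge1$, the determinant is a $K$-linear combination of $\theta,\dots,\theta^i$ whose extreme coefficients are $-u_1^{q+1}$ and $\pm u_i^{q+1}$. Hence $J_{d-1}$ is a core, and $J_{d-1}^\perp$ consists of the polynomials of degree at most $d$. So these spread sets are lifts through $J_{d-1}$. Up to scaling, this core corresponds to the value $\alpha=0$ that we excluded in Section~\ref{sec:cores}.

\subsection{K\"olsch's first construction}

Let $d=2$ and $T(\mathbf x)=M\mathbf x^\sigma$, so that $\zeta^{q+1}=\N(\det M)$. Write $\eta'\neq0$ for the parameter in \eqref{eq:K1}, and put $\eta=\det(M)^{\sigma^{-1}}/\eta'$. The condition $\N(\eta')\neq1$ is then exactly the condition $\zeta^{q+1}\neq c$ of Construction~\ref{con:adjoint}. For $T_a=aT$, the right-multiplications in \eqref{eq:K1} are
\[\eta'\big(y_0/\eta'+y_1T+\eta T^{-1}y_1\big),\]
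and these form the set $\eta'\C_1$. Applying the same argument to each $T=T_a$ separately shows that Construction~\ref{con:adjoint}(a) also gives the non-singularity of \eqref{eq:K1} for every admissible mapping.

\section{Investigating the new semifields}\label{sec:new}

\subsection{Counting isotopy classes}

Let $A(m)$ be the number of line-free spread sets in $M_2(\F_{p^m})$.

\begin{proposition}\label{prop:recursion}
\leavevmode
\begin{enumerate}
\item[(a)] If $s\mid m$ and $m\geq3s$, then $A(m)\geq\frac18\,p^{8m-2s}A(s)$.
\item[(b)] If $m\geq3$, then $A(m)\geq\frac1{48}\,p^{8m+1}$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $E=\F_{p^m}$. For (a), take $K=\F_{p^s}$. For each standard core $H$, the space $H^\perp/H$ contains $A(s)$ line-free spread sets. By Construction~\ref{con:lift}, their lifts are line-free, and each lift $U$ determines $H$ and $U/H$. Now apply Proposition~\ref{prop:many}.

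For (b), take $K=\F_p$ and $d=m$. By (Q1), each standard core has $p^2(p-1)^2/2$ lifts, and these are line-free because $d\geq3$. We claim that a lift $U$ through a standard core $H$ arises from at most $p+1$ cores.

Suppose that $U$ is also a lift through a core $H'$ with functional $\ell'$. The form $\ell'\circ\det$ on $U$ has rank $2$ and zero set $H'$, so $\ell'$ determines $H'$. The restriction of this form to $H$ has rank at most $2$. By Lemma~\ref{lem:rank}, $\ell'$ vanishes on $\gamma\langle1,\theta,\dots,\theta^{d-3}\rangle_K$, which has codimension two in $E$. This leaves at most $p+1$ choices for $\ell'$ up to scalars, as claimed. Since $p\geq3$, we obtain
\[A(m)\geq\frac{p^{8m-2}}8\cdot\frac{p^2(p-1)^2}{2(p+1)}\geq\frac{p^{8m-2}}8\cdot\frac{p^3}6.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Apply Proposition~\ref{prop:recursion}(b) to $m_r$, and then apply part (a) $r$ times. This gives
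\[A(m)\geq\frac{p^{\,8m+6(m_1+\dots+m_r)+1}}{48\cdot8^r}.\]
By Lemma~\ref{lem:isotopy}, an isotopy class accounts for at most $mp^{7m}$ of these spread sets. This proves the first bound.

For $m=3^j$, take $m_i=3^{j-i}$ and $r=j-1$. Then $m_1+\dots+m_r=(m-3)/2$ and $48\cdot8^r=6\cdot8^j\leq6m^2$. Hence
\begin{equation}\label{eq:A}
A(m)\geq\frac{p^{11m-8}}{6m^2},
\end{equation}
and there are at least $p^{4m-8}/(6m^3)$ isotopy classes.
\end{proof}

These semifields are not lifts in the sense of~\cite{HMO} when $m$ is odd. We check that, for $m$ a power of $3$, they are also different from those of~\cite{KSZ}.

\begin{proposition}
Let $E=\F_{p^m}$, where $m\geq9$ is a power of $3$, and let $[E:K]=3$. Let $U$ be a lift of a line-free spread set through a standard $K$-core $H$. Then $U$ is not isotopic to any lift as in Section~\ref{sec:ksz}, over any proper subfield $K'$ of $E$.
\end{proposition}
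\begin{proof}
The properties of the spaces $J_i$ that we use are preserved by the mappings in Lemma~\ref{lem:isotopy}. So we may suppose that $U$ itself is such a lift. Let $d'=[E:K']$, and note that $K'\subseteq K$.

If $K'=K$, then $J_2=H$ by Construction~\ref{con:lift}(b). The two extreme coefficients of the determinant on $J_2$ are non-proportional forms of rank $2$. This contradicts Lemma~\ref{lem:rank}.

Now let $K'\neq K$, so that $[K:K']\geq3$. Every $K'$-linear functional $\ell'$ on $E$ has the form $\Tr_{K:K'}\circ\ell$ with $\ell$ being $K$-linear. So the rank of $\ell'\circ\det$ on the $K'$-space $H$ is divisible by $[K:K']$. If this rank is at most $2$, the form vanishes on $H$.

We apply this first to the functional of the core $J_{d'-1}$. The image of $H$ in $U/J_{d'-1}$ is an anisotropic $K'$-space, so the rank is at most $2$. It follows that $H\subseteq J_{d'-1}$. We then apply it to the highest coefficients on $J_{d'-1},\dots,J_1$ in turn. This gives $H\subseteq J_0=0$, a contradiction.
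\end{proof}

\subsection{New admissible mappings}

\begin{proof}[Proof of Theorem~\ref{thm:admissible}]
Let $E=\F_{p^m}$ and $[E:K]=2$. Lift all line-free spread sets through the cores $ADB$ of Proposition~\ref{prop:two}. By Construction~\ref{con:lift}, this gives at least $\frac12p^{5m}A(m/2)$ distinct line-free spread sets. Each is isotopic to one of the form \eqref{eq:hmo}, and hence to a semifield \eqref{eq:K2}. By \eqref{eq:A} and Lemma~\ref{lem:isotopy}, the number of isotopy classes among them is at least
\[\frac{p^{5m}}{2}\cdot\frac{p^{11m/2-8}}{6(m/2)^2}\cdot\frac1{mp^{7m}}=\frac{p^{7m/2-8}}{3m^3}.\]

The admissible mappings in \cite[Section~4]{K} are given by the matrices
\[aM,\qquad\begin{pmatrix}0&a\alpha\\a^\tau&0\end{pmatrix},\qquad\begin{pmatrix}0&a\alpha\\a^{\sigma^2}&a^\sigma\beta\end{pmatrix},\]
with $\alpha,\beta\in L$ and $\tau\in\Aut(L)$. In the first case, a change of basis brings $M$ to the form $\left(\begin{smallmatrix}0&\alpha\\1&\beta\end{smallmatrix}\right)$. This changes the semifields only by isotopy and by a change of $\eta$. So each of the three mappings, used in either of the two constructions, is specified by at most two automorphisms and three elements of $L$. This gives at most $6m^2p^{3m}$ isotopy classes.
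\end{proof}

For large $j$, the first bound exceeds six times the second. So the conjecture in~\cite{K} also fails up to Knuth orbit.

\subsection{The codes $\C_k$ are new}

In this subsection we assume the hypotheses of Construction~\ref{con:adjoint}(b), and also that $kd\geq3$ and $n\geq4k$.

\begin{proposition}\label{prop:subcode}
Let $L'\subset M_n(E)$ be a field that contains the identity and a non-scalar matrix. Then $\C_k$ has no subgroup $\C'$ of index at most $|L'|$ that contains an invertible matrix and satisfies $L'\C'=\C'$.
\end{proposition}
\begin{proof}
Suppose that $\C'$ exists. Put $e=kd-1\geq2$ and regard $\C'$ as a subgroup of $\mathcal S_e$. Write $L'=\F_p[A]$. For $g\in\C'$, define $g'\in\C'$ by $g'(T)=Ag(T)$. Let $\mathcal D$ be the skew field of fractions of $R$. The involution $*$ extends to $\mathcal D$, and $\mathcal D$ embeds in the skew Laurent series in $t^{-1}$.

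We first lift $A$ to $\mathcal D$. Let $f,g\in\C'$ be non-zero. There are non-zero $a,b\in R$, with exponents in $[-e,e]$, such that $fa=gb$. This is because we have $4e+2$ unknown coefficients and $4e+1$ additive equations over $L$. The element $f'a-g'b$ acts as zero on $L^d$, and its exponents lie in $[-2e,2e]$. By Lemma~\ref{lem:norm}, a non-zero element acting as zero has width at least $nd>4e$. Thus $f'a=g'b$, and so $f'f^{-1}=g'g^{-1}$. Hence there is $\omega\in\mathcal D$ with $g'=\omega g$ for all $g\in\C'$. It has the same minimal polynomial over $\F_p$ as $A$.

Since $\omega$ is a root of unity, it has degree $0$. Its leading coefficient $\lambda\in L$ is a root of the same minimal polynomial, so $|L'|=|\F_p(\lambda)|\leq|L|$. Suppose that $\lambda\in K$. Then $\omega-\lambda$ lies in the finite field $K[\omega]$ and has no term of degree $\geq 0$, so $\omega=\lambda$. As $\C'$ contains an invertible matrix, $A$ would be scalar. Therefore $n'=[K(\lambda):K]\geq2$.

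For $g\in\C'$, both $g$ and $\omega g$ are self-adjoint, so $\omega g=g\omega^*$. It follows that $gf^{-1}$ commutes with $\omega$ for all non-zero $f,g\in\C'$. Comparing leading coefficients gives $\deg g\equiv\deg f\pmod{n'}$.

Each integer in $\{0,\dots,e\}$ that is not the degree of an element of $\C'$ contributes a factor $|L|$ to the index of $\C'$. At least one of $0,1$ is missing, so $|L'|\geq|L|$. Hence $\F_p(\lambda)=L$ and $n'=n\geq4$. But then at least two of $0,1,2$ are missing, and the index is at least $|L|^2>|L'|$. This is a contradiction.
\end{proof}

We compare $\C_k$ with the codes in $M_n(E)$ of the form
\begin{equation}\label{eq:known}
\Big\{\sum_{i=0}^{sk}a_ix^i\colon a_i\in L',\ (a_0,a_{sk})\in\Lambda\Big\}.
\end{equation}
Here $L'=\F_{q'^n}$ with $q'^s=|E|$, and $x$ is an irreducible semilinear transformation of $L'^s$ whose automorphism has order $n$. The choice $\Lambda=\{(a,\xi a^\rho)\colon a\in L'\}$ gives Sheekey's codes~\cite{Sheekey}, which include the twisted Gabidulin codes and the twisted cyclic semifields. The choice $\Lambda=L''\times\xi L''$, with $[L':L'']=2$, gives the codes of~\cite{TZ,LSS,LMSV}.

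\begin{corollary}\label{cor:newcodes}
For $kd\geq3$ and $n\geq4k$, the code $\C_k$ is not equivalent to any of these codes or their transposes.
\end{corollary}
\begin{proof}
If $sk\geq2$, the elements of \eqref{eq:known} with $a_0=a_{sk}=0$ form a subgroup of index $|L'|$. It contains $x$ and is invariant under $L'$ on both sides, so Proposition~\ref{prop:subcode} applies.

If $sk=1$ and $\Lambda=L''\times\xi L''$, the whole code is invariant under $L''$ on both sides. Since $|L''|=|E|^{n/2}>|E|$, the proposition applies again.

There remains the case $sk=1$ with $\Lambda=\{(a,\xi a^\rho)\}$. Here $k=1$ and $d\geq3$. The determinant of $a+\xi a^\rho x$ is an additive function of $\N_{L':E}(a)$, and this function is bijective because the code is a spread set. So every non-zero determinant occurs $(Q^n-1)/(Q-1)$ times. In $\C_1$, by \eqref{eq:G}, the equation $\det_Ef(T)=1$ forces $G_f=1$. This means that $f\in L$ and $\N(f)=1$, which has only $(q^n-1)/(q-1)$ solutions. Equivalence and transposition merely permute the non-zero values of the determinant, so the codes are inequivalent.
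\end{proof}

\section{Conclusion and open problems}

We have raised the lower bound for the number of semifields of odd order $N$ from about $N^{2/3}$ to $N^{2-o(1)}$, for infinitely many $N$ in each odd characteristic. Each lift contributes a number of parameters proportional to its own dimension, and these dimensions decrease geometrically along the tower. For this reason the exponent in Theorem~\ref{thm:count} stays below $4m$.

\begin{problem}
Is the number of semifields of odd order $N$ superpolynomial in $N$? Is it polynomially bounded for semifields that are two-dimensional over a nucleus?
\end{problem}

Our counterexamples to the conjecture in~\cite{K} all use an automorphism of order two.

\begin{problem}
Classify the admissible mappings whose automorphism has order greater than two.
\end{problem}

Finally, Construction~\ref{con:adjoint} extends only the trivial admissible mapping to higher dimensions.

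\begin{problem}
Do the Taniguchi and Zhou--Pott semifields, which come from non-trivial admissible mappings, have analogues on $L^d$ for $d>2$?
\end{problem}

\end{document}
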